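\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QFA}{\ensuremath{(\mathrm{QFA})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Invariant means and Property {\QFA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manning's theorem that a group boundedly
generated by stubborn elements of amenable subgroups has Property \QFA.
The groups $SL(n,\Z)$, $n\geq 3$, are examples. The proof takes place in
the given tree, and consists of one metric estimate and two uses of an
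invariant mean.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group has \emph{Property \QFA} if all of its quasi-actions on trees have
bounded orbits. Manning introduced this property in \cite{manning:qfa},
and proved it for groups boundedly generated by ``stubborn'' elements of
amenable subgroups (Theorem \ref{theorem:qfa} below). Since a product of
finitely many subgroups with bounded orbits has bounded orbits, the
theorem comes down to the following question.

\begin{question}\label{question:main}
When an amenable group quasi-acts on a tree, what forces one of its
elements to have bounded orbits?
\end{question}

The answer in \cite{manning:qfa} is reached in five steps. The
quasi-action is traded for an isometric action on a quasi-tree; parabolic
elements are ruled out; ping-pong gives an end fixed by a subgroup of
index at most two; a pseudocharacter detecting hyperbolic elements is
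built from that end; and Trauber's theorem shows that the pseudocharacter
is a homomorphism. Some of these steps have since been shortened. The
pseudocharacter is treated more efficiently in
\cite[Section 4]{manning:arith} and \cite[Section 3]{ccmt}, and Button
\cite[Corollary 5.9]{button:orbit} rules out parabolics by means of
Gromov's classification of actions on hyperbolic spaces. Together these
give the simplest earlier proof that we know of. It still has all five
steps, and it rests on the general theory of non-proper hyperbolic spaces.
In particular, the pseudocharacter is defined only after passing to an
isometric action, a point made in the introduction to \cite{button:quasi}.

We answer Question \ref{question:main} directly from the definitions. The
subgroup of index at most two comes from the fact that three sets of
measure at least $\frac12$ cannot be pairwise disjoint. The homomorphism
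is the average increment of a Busemann function. Such an average is a
homomorphism whether or not the Busemann function is a quasicharacter, so
the metric never has to be made invariant. A single tripod then shows that
the elements of the kernel have bounded orbits. We need no auxiliary
space, classification of isometries, ping-pong, or bounded cohomology.

Several of the ideas are borrowed. For isometric actions it is classical
that amenability singles out one or two points at infinity
\cite{nebbia,adamsballmann}, and that this can be seen from an invariant
measure (see \cite{kaimanovich}). Half-spaces are sorted by comparing
their measure with $\frac12$ in \cite{cfi}, and finitely additive measures
are applied to actions on trees in \cite{dtw}. Our averaging formula is
the one in the usual proof of Trauber's theorem. The fact that an orbit
with bounded steps must pass near every point of the segments it spans is
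also the basis of \cite[Proposition 3.1]{manning:qfa} and of Button's
argument. What we add is a way of applying these ideas to the quasi-action
itself.

Section \ref{section:prelim} fixes notation. Section \ref{section:lemmas}
contains the argument just described, and Section \ref{section:main}
deduces the theorem and its application to $SL(n,\mathcal{O})$. Groups are
not assumed to be finitely generated. Numbered references to
\cite{manning:qfa} are to the version dated 8 December 2005.

\section{Preliminaries}\label{section:prelim}

\subsection{Quasi-actions}

\begin{definition}
Let $K\geq 1$ and $C\geq 0$. A \emph{$(K,C)$-quasi-action} of $G$ on a
metric space $X$ assigns to each $g\in G$ a map $u\mapsto gu$ from $X$ to
itself, with $C$-dense image, in such a way that
\[
\tfrac1K d(u,v)-C\leq d(gu,gv)\leq Kd(u,v)+C
\quad\text{and}\quad d(g(hu),(gh)u)\leq C
\]
for all $g,h\in G$ and $u,v\in X$. An element $g$ is \emph{elliptic} if
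the orbit $\{g^nx\mid n\in\Z\}$ is bounded.
\end{definition}

Boundedness of an orbit does not depend on the point $x\in X$.

\subsection{Trees}
By a \emph{tree} we mean an $\R$-tree, so simplicial trees of any valence
are included. We use two elementary properties of trees. First, any three
points $u,v,w$ span a tripod, whose \emph{center} lies on each of $[u,v]$,
$[v,w]$ and $[u,w]$. Hence the \emph{Gromov product} has two descriptions:
\begin{equation}\label{eq:product}
(u,v)_w:=\tfrac12\bigl(d(u,w)+d(v,w)-d(u,v)\bigr)=d(w,[u,v]).
\end{equation}
Second, for any points $u_0,\ldots,u_m$,
\begin{equation}\label{eq:chain}
[u_0,u_m]\subseteq [u_0,u_1]\cup\cdots\cup[u_{m-1},u_m].
\end{equation}
The case $m=2$ shows that, for any four points,
\begin{equation}\label{eq:min}
(u,v)_w\geq\min\{(u,y)_w,(y,v)_w\}.
\end{equation}

\subsection{Means and limits}
A group $B$ is \emph{amenable} if it has an \emph{invariant mean}, that
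is, a finitely additive probability measure defined on all subsets of $B$
and invariant under left translation. Every bounded function on $B$ can be
integrated against such a measure, and the integral is linear, monotone
and left invariant. Nilpotent groups are amenable.

To avoid passing to subsequences, we fix a nonprincipal ultrafilter
$\omega$ on $\N$. ``Almost all $n$'' means all $n$ in some member of
$\omega$. Every bounded real sequence has a limit $\lim_\omega$, and a
sequence with finitely many values is constant for almost all $n$.

\section{Lemmata}\label{section:lemmas}

Throughout this section $G$ has a $(K,C)$-quasi-action on a tree $T$, and
$x\in T$ is fixed. For $g,h,k\in G$ we abbreviate
\[
d(g,h)=d(gx,hx),\qquad (g,h)_k=(gx,hx)_{kx}.
\]
A subset of $G$ is \emph{bounded} if it has finite diameter for the
pseudometric $d$.

\subsection{Moving a tripod}
The next lemma is our only use of the quasi-action axioms.

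\begin{lemma}\label{lemma:move}
Let $M=K(K+3C)$. For all $a,g,h,k\in G$,
\[
(g,h)_k\leq M(ag,ah)_{ak}+M
\quad\text{and}\quad
(ag,ah)_{ak}\leq M(g,h)_k+M.
\]
\end{lemma}

\begin{proof}
Choose points $gx=u_0,\ldots,u_m=hx$ on $[gx,hx]$, each within $1$ of the
next. Consecutive points of the list $(ag)x,au_0,\ldots,au_m,(ah)x$ are at
most $K+C$ apart. By \eqref{eq:chain}, the point of $[(ag)x,(ah)x]$
nearest to $(ak)x$ is therefore within $K+C$ of some $au_i$. Thus
\[
\tfrac1K d(kx,u_i)-C\leq d(a(kx),au_i)\leq (ag,ah)_{ak}+K+2C.
\]
Since $(g,h)_k\leq d(kx,u_i)$, the first inequality follows. The second is
the first applied to $a^{-1},ag,ah,ak$.
\end{proof}

As $(g,g)_k=d(g,k)$, the lemma applies to distances too. In particular
$d(1,gh)\leq d(1,g)+Md(1,h)+M$, which gives:

\begin{corollary}\label{cor:product}
A product of finitely many bounded subsets of $G$ is bounded. \qed
\end{corollary}

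\subsection{Finding a direction}
For sequences $y=(y_n)$ and $z=(z_n)$ in $G$, write
\[
y\sim z\quad\text{if}\quad \lim\nolimits_\omega\,(y_n,z_n)_k=\infty .
\]
By \eqref{eq:product} the choice of $k\in G$ does not matter. The relation
is symmetric, it is transitive by \eqref{eq:min}, and $y\sim z$ implies
$ay\sim az$ by Lemma \ref{lemma:move}.

\begin{lemma}\label{lemma:direction}
An unbounded amenable subgroup $B\leq G$ contains a sequence $z$ such that
$H=\{h\in B\mid hz\sim z\}$ is a subgroup of index at most $2$ in $B$.
\end{lemma}

\begin{proof}
Let $\mu$ be an invariant mean on $B$. For $a\in B$ and $n\in\N$ put
\[
S_n(a)=\{k\in B\mid (a,k)_1\geq n\}.
\]
Given $n$, choose $a\in B$ with $d(1,a)\geq n+Mn+M$. By
\eqref{eq:product}, every $k\in B$ satisfies $(a,k)_1+(1,k)_a=d(1,a)$. So
if $k\notin S_n(a)$, then $(1,k)_a\geq Mn+M$, and Lemma \ref{lemma:move}
gives $(a^{-1},a^{-1}k)_1\geq n$. In other words,
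\[
B=S_n(a)\cup aS_n(a^{-1}).
\]
We may therefore choose $z_n\in\{a,a^{-1}\}$ with
$\mu(S_n(z_n))\geq\frac12$. Since $S_n(z_n)$ is nonempty, $d(1,z_n)\geq n$.
Hence $z\sim z$, and $H$ is a subgroup, namely the stabilizer of the class
of $z$.

Let $g_1,g_2,g_3\in B$. For each $n$ the three sets $g_iS_n(z_n)$ have
measure at least $\frac12$, so two of them meet. Thus there are $i\neq j$
and a sequence $y$ with $y_n\in g_iS_n(z_n)\cap g_jS_n(z_n)$ for almost
all $n$. This implies $g_i^{-1}y\sim z$ and $g_j^{-1}y\sim z$. Therefore
$g_iz\sim y\sim g_jz$, and $g_iH=g_jH$. So $H$ has at most two cosets.
\end{proof}

\subsection{Taking an average}

\begin{proposition}\label{prop:average}
Every amenable subgroup $B\leq G$ has a subgroup $H$ of index at most $2$
with a homomorphism $\phi\colon H\to\R$ whose kernel consists of elliptic
elements.
\end{proposition}

\begin{proof}
If $B$ is bounded, take $H=B$ and $\phi=0$. Otherwise take $z$ and $H$
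from Lemma \ref{lemma:direction}. An invariant mean on $B$ gives $H$
measure $1$ or $\frac12$, so by restricting and rescaling we obtain an
invariant mean $\nu$ on $H$. For $h\in H$ define
\[
\beta(h)=\lim\nolimits_\omega\bigl(d(h,z_n)-d(1,z_n)\bigr),
\qquad
\phi(h)=\int_H\bigl(\beta(a^{-1}h)-\beta(a^{-1})\bigr)\,d\nu(a).
\]
The integral exists because the integrand has absolute value at most
$d(a^{-1}h,a^{-1})\leq Md(h,1)+M$. For $p,q\in H$ we have
\begin{equation}\label{eq:difference}
\phi(q)-\phi(p)=\int_H\bigl(\beta(a^{-1}q)-\beta(a^{-1}p)\bigr)\,d\nu(a).
\end{equation}
By invariance of $\nu$, the right side is unchanged when $p,q$ are
replaced by $gp,gq$ with $g\in H$. Hence
$\phi(gh)-\phi(g)=\phi(h)-\phi(1)=\phi(h)$, and $\phi$ is a homomorphism.

\begin{claim}\label{claim:close}
Let $s\geq0$ and $t=Ms+M$. If $p,q\in\ker\phi$ and $(q,z_n)_p\leq s$ for
almost all $n$, then $d(p,q)\leq M(2t+1)$.
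\end{claim}

\begin{proof}
Fix $a\in H$. By \eqref{eq:min} and Lemma \ref{lemma:move}, for almost all
$n$,
\[
\min\{(aq,z_n)_{ap},\,(z_n,az_n)_{ap}\}\leq(aq,az_n)_{ap}\leq t.
\]
The second term of the minimum tends to infinity along $\omega$, because
$az\sim z$. So $(aq,z_n)_{ap}\leq t$ for almost all $n$. By
\eqref{eq:product}, this says that $d(aq,z_n)-d(ap,z_n)\geq d(ap,aq)-2t$.
Passing to the limit and using Lemma \ref{lemma:move} again,
\[
\beta(aq)-\beta(ap)\geq \tfrac1M d(p,q)-1-2t.
\]
This holds for every $a\in H$, so \eqref{eq:difference} gives
$0\geq\frac1M d(p,q)-1-2t$.
\end{proof}

Now let $c\in\ker\phi$. Put $s=Md(1,c)+M$, so that $d(c^i,c^{i+1})\leq s$
for all $i$, and put $t=Ms+M$. Fix $N\in\Z$. The center of the tripod
spanned by $1x$, $c^Nx$ and $z_nx$ lies on $[1x,c^Nx]$. By
\eqref{eq:chain} it is within $s$ of $c^ix$ for some $i$ between $0$ and
$N$, and a single $i$ serves for almost all $n$. The center also lies on
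$[1x,z_nx]$ and on $[c^Nx,z_nx]$, so for these $n$,
\[
(1,z_n)_{c^i}\leq s\quad\text{and}\quad(c^N,z_n)_{c^i}\leq s.
\]
Two applications of Claim \ref{claim:close}, with $p=c^i$, yield
\[
d(1,c^N)\leq d(1,c^i)+d(c^i,c^N)\leq 2M(2t+1).
\]
The bound is independent of $N$, so $c$ is elliptic.
\end{proof}

\begin{remark}
The absence of parabolics \cite[Corollary 3.6]{manning:qfa} is now a
by-product. If $g\in G$ is not elliptic, apply the construction to
$B=\langle g\rangle$. Then $g^2\in H$ is not elliptic either, so
$\phi(g^2)\neq0$. By \eqref{eq:difference},
$|i-j|\,|\phi(g^2)|\leq Md(g^{2i},g^{2j})+M$, and so the orbit of $g$ is a
quasi-geodesic.
\end{remark}

\section{Groups with Property \QFA}\label{section:main}

We can now prove the main theorem of \cite{manning:qfa}. Its hypotheses
involve two notions.

\begin{definition}
An element $b$ of a group $B$ is \emph{stubborn in $B$} if, whenever
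$H\leq B$ has index at most $2$, some positive power of $b$ lies in
$[H,H]$.
\end{definition}

\begin{definition}
The elements $g_1,\ldots,g_m$ (repetitions allowed) \emph{boundedly
generate} $G$ if $G=\langle g_1\rangle\cdots\langle g_m\rangle$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.4]{manning:qfa}}]\label{theorem:qfa}
Suppose that $g_1,\ldots,g_m$ boundedly generate $G$, and that each $g_i$
is stubborn in some amenable subgroup $B_i\leq G$. Then every quasi-action
of $G$ on a tree has bounded orbits.
\end{theorem}

\begin{proof}
Fix a quasi-action of $G$ on a tree and an index $i$. Let $H$ and $\phi$
be given by Proposition \ref{prop:average} for $B_i$. For some $k>0$ we
have $g_i^k\in[H,H]\leq\ker\phi$, so $\langle g_i^k\rangle$ is bounded. By
Corollary \ref{cor:product}, so is
$\langle g_i\rangle=\langle g_i^k\rangle\{1,g_i,\ldots,g_i^{k-1}\}$. By
the same corollary, so is $G=\langle g_1\rangle\cdots\langle g_m\rangle$.
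\end{proof}

For completeness we include Manning's deduction of his principal example.

\begin{corollary}[{\cite[Corollary 4.5]{manning:qfa}}]
If $n\geq3$ and $\mathcal{O}$ is the ring of integers of a number field,
then $SL(n,\mathcal{O})$ has Property \QFA.
\end{corollary}

\begin{proof}
Carter and Keller \cite{carterkeller} proved that every element of
$SL(n,\mathcal{O})$ is a product of a uniformly bounded number of
elementary matrices $e_{ij}(\lambda)$, where $i\neq j$ and
$\lambda\in\mathcal{O}$. Expanding each $\lambda$ in a $\Z$-basis of
$\mathcal{O}$, we see that a finite list of elementary matrices boundedly
generates the group.

Given $b=e_{ij}(\lambda)$, choose $k\notin\{i,j\}$ and set
$u=e_{ik}(\lambda)$ and $v=e_{kj}(1)$. Then $b=[u,v]$ commutes with $u$
and $v$, so $B=\langle u,v\rangle$ is nilpotent, hence amenable. A
subgroup of index at most $2$ in $B$ contains $u^2$ and $v^2$, and
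$[u^2,v^2]=b^4$. Thus $b$ is stubborn in $B$, and Theorem
\ref{theorem:qfa} applies.
\end{proof}

\begin{remark}
The word ``amenable'' is missing from the statement of
\cite[Theorem 4.4]{manning:qfa} in the version we cite. It is intended,
since the proof there begins by applying \cite[Lemma 4.2]{manning:qfa},
which assumes it. Without it the statement is false. Indeed, the appendix
to \cite{manning:qfa} by Monod and R\'emy constructs a boundedly generated
group $\Gamma$ with Property (T) and a nonzero pseudocharacter $f$. All
finite index subgroups of $\Gamma$ have finite abelianization, so every
element is stubborn in $\Gamma$. Yet $(g,u)\mapsto u+f(g)$ is a
quasi-action of $\Gamma$ on $\R$ with unbounded orbits.
\end{remark}

\end{document}
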